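\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{nosep,label=(\roman*)}

\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\dPS}{d\mathcal{PS}}
\newcommand{\dcPS}{dc\mathcal{PS}}
\DeclareMathOperator{\Fit}{Fit}

\title{A short proof of the characterizations of sets of pointwise recurrence and dynamically thick sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification.} Primary: 37B20. Secondary: 37B05, 37B10.}
\footnotetext{\emph{Key words and phrases.} pointwise recurrence, dynamically thick sets, uniform recurrence, syndetic sets}}

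\begin{abstract}
A \emph{set of pointwise recurrence} is a set of times along which every point of every minimal system comes back arbitrarily close to itself. A \emph{dynamically thick} set is one along which every such point has a dense orbit. Glasscock and Le characterized both kinds of sets combinatorially, using ultrafilters and their shift-punch construction. We give a short, self-contained proof of both characterizations. The hard direction is reduced to a count of residue classes and the repetition of one operation: cut a $0$--$1$ sequence into blocks of equal length and copy the first block wherever it fits. The same argument shows that the dynamically piecewise syndetic sets are exactly the piecewise syndetic sets.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Sets of pointwise recurrence and dynamically thick sets}

For a point $x$ and a set $U$ in a topological dynamical system $(X,T)$, put
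\[
R(x,U)=\{n\in\N \mid T^nx\in U\}.
\]
A subset of $\N=\{1,2,\dots\}$ is \emph{dynamically syndetic} if it contains some $R(x,U)$ with $(X,T)$ minimal and $U$ open and nonempty. It is \emph{dynamically central syndetic} if one can also arrange that $x\in U$. A subset of $\N$ is \emph{dynamically thick} if it meets every dynamically syndetic set, and it is a \emph{set of pointwise recurrence} if it meets every dynamically central syndetic set.

\subsubsection{The characterization problem in the literature}

Host, Kra, and Maass \cite[Question 2.13]{HKM} asked for a description of sets of pointwise recurrence that makes no reference to dynamics. Glasner, Tsankov, Weiss, and Zucker \cite[Question 9.6]{GTWZ} raised the corresponding problem for dynamically thick subsets of groups. Kennedy, Raum, and Salomon \cite{KRS} gave one answer to the latter, in terms of sets whose patterns of both members and non-members recur syndetically. Glasscock and Le \cite{GL2} answered both questions in $\N$ with the two theorems below.

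\subsubsection{Main results: the two characterizations}

Our aim is a simple proof of the following statements, which are Theorems A and B of \cite{GL2}. The notation is recalled in Section~\ref{sec:prelim}.

\begin{Maintheorem}\label{thm:A}
For $A\subseteq\N$, these three conditions are equivalent:
\begin{enumerate}
\item $A$ is a set of pointwise recurrence;
\item each syndetic $S\subseteq\N$ admits a finite $F\subseteq A$ such that $F\cap(S-S')\neq\emptyset$ whenever $S'\subseteq S$ is syndetic;
\item whenever $A\subseteq B\subseteq\N$, the set $B\cup(B-F)$ is thick for some finite $F\subseteq\N\setminus B$.
\end{enumerate}
\end{Maintheorem}

\begin{Maintheorem}\label{thm:B}
For $A\subseteq\N$, these three conditions are equivalent:
\begin{enumerate}
\item $A$ is dynamically thick;
\item each piecewise syndetic $S\subseteq\N$ admits a finite $F\subseteq A$ such that $S-F$ is thick;
\item whenever $A\subseteq B\subsetneq\N$, the set $B-F$ is thick for some finite $F\subseteq\N\setminus B$.
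\end{enumerate}
\end{Maintheorem}

\subsection{The key step: finding a uniformly recurrent subset}

In both theorems the difficult implication is (i)$\Rightarrow$(iii), where a minimal system must be built out of combinatorial information. In \cite{GL2}, this step is supplied by the main theorems of a separate paper \cite{GL1}. We prove it here in a form that serves both theorems at once. Write $\N_0=\N\cup\{0\}$.

\begin{Maintheorem}\label{thm:C}
Suppose that $D\subseteq\N_0$ has the following property:
\begin{equation}\label{eq:fit}
\Fit(F):=\{n\in\N_0\mid F+n\subseteq D\}\ \text{ is syndetic for every finite } F\subseteq D.
\end{equation}
Then for each $d\in D$ there is a uniformly recurrent $y\in\{0,1\}^{\N_0}$ with $y(d)=1$ and $y\leq 1_D$. Consequently, $D\cap\N$ is dynamically syndetic if $D\ne\emptyset$, and it is dynamically central syndetic if $0\in D$.
\end{Maintheorem}

\subsubsection{Earlier proofs}

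The case of thickly syndetic sets goes back to Huang and Ye \cite[Thm.~2.4]{HY} and Dong, Shao, and Ye \cite[Prop.~4.4]{DSY}. We know of two proofs of the general case.

The first is due to Glasscock and Le \cite{GL1}. They pass to syndetic, idempotent filters, build an auxiliary ``shift-punch'' system, and prove uniform recurrence in that system.

The second is due to Li and Yang \cite[Section~3]{LY}, who obtain the analogous theorem in every countably infinite group and apply it to dynamically thick sets and pointwise recurrence. Each stage of their recursion packs maximal disjoint families of copies of \emph{all} earlier patterns, in descending order, into nested regions. To keep gaps from growing along the boundaries of these copies, they surround each pattern with buffer zones. They then maintain two covering invariants, one for the pattern and one for its frames, by a case analysis.

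\subsubsection{What is simpler here}

The proof in Section~\ref{sec:copy} has no boundaries to control. A count of residue classes shows that a pattern can be placed syndetically often at multiples of any prescribed length. We may therefore work with blocks whose lengths divide one another. Each stage writes a \emph{single} word over some of the blocks. Seen at any earlier scale, this merely replaces blocks by other blocks of the same sequence, so what was achieved earlier persists automatically. No packing, buffer zone, filter, or auxiliary system is needed. The argument does use the arithmetic of the integers, and we do not claim to recover the theorem of Li and Yang for general groups.

Several ingredients have precedents. Editing a sequence along nested arithmetic grids is familiar from Toeplitz sequences \cite{JK}, and it is present in dyadic form in the shift-punch construction. Lemma~\ref{lem:align} is a combinatorial version of the classical fact that uniform recurrence passes from $T$ to $T^\ell$ \cite{Go}. It can also be derived from the ultrafilter results in \cite[Section~6.1]{GL2}, and a count of a similar kind appears in \cite[Lemma~2.1]{GKLMRR}. The remaining implications in Theorems~\ref{thm:A} and~\ref{thm:B} follow the ideas of \cite{GL2}. We run their compactness argument in a subshift rather than in $\beta\N$, which removes the need for ultrafilters and non-metrizable systems.

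\subsection{Dynamically piecewise syndetic sets}

Following \cite{GL2}, let $\dPS$ consist of the intersections of a dynamically syndetic set with a dynamically thick set. Let $\dcPS$ consist of the intersections of a dynamically central syndetic set with a set of pointwise recurrence. Write $\PS$ for the family of piecewise syndetic sets. Theorem~\ref{thm:C} quickly gives the following part of \cite[Theorem~F]{GL2}.

\begin{Maintheorem}\label{thm:D}
We have $\dcPS\subseteq\dPS=\PS$.
\end{Maintheorem}

At the end of \cite{GL2}, the authors ask for a proof of this inclusion that avoids the shift-punch construction. Section~\ref{sec:dps} provides one.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the textbook facts that we use; no other result is assumed. Theorem~\ref{thm:C} is proved in Section~\ref{sec:copy}, and Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:char}. Section~\ref{sec:dps} contains the proof of Theorem~\ref{thm:D}, and Section~\ref{sec:open} poses a question.

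\section{Preliminaries}\label{sec:prelim}

\subsection{Syndetic, thick, and piecewise syndetic sets}

For $A,B\subseteq\N$ and $n\in\N_0$, let $A-n=\{m\in\N\mid m+n\in A\}$ and $A-B=\bigcup_{b\in B}(A-b)$. Sums of sets have their usual meaning, and intervals are intervals of integers.

A subset of $\N_0$ is \emph{syndetic} if it meets every sufficiently long interval in $\N_0$, and \emph{thick} if it contains arbitrarily long intervals. Thus a thick set meets every syndetic set, and $H\subseteq\N$ fails to be thick exactly when $\N\setminus H$ is syndetic. A set $P\subseteq\N$ is \emph{piecewise syndetic} if $\bigcup_{i=0}^N(P-i)$ is thick for some $N$.

\subsection{Topological and symbolic dynamics}

A \emph{system} $(X,T)$ is a continuous map $T$ of a nonempty compact metric space $X$ to itself. A \emph{subsystem} is a nonempty closed set $Y\subseteq X$ with $TY\subseteq Y$, and $(X,T)$ is \emph{minimal} if it has no proper subsystem. The \emph{orbit closure} of $x$ is the subsystem $\overline{\{T^nx\mid n\in\N_0\}}$. The point $x$ is \emph{uniformly recurrent} if $R(x,U)$ is syndetic for every open $U\ni x$. We use three standard facts \cite[Ch.~1, Sec.~4]{F}.
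\begin{enumerate}[label=(M\arabic*)]
\item Every system has a minimal subsystem.
\item In a minimal system, $R(x,U)$ is syndetic for every point $x$ and every nonempty open set $U$.
\item The orbit closure of a uniformly recurrent point is minimal.
\end{enumerate}
We also need the following well-known observation.

\begin{lemma}\label{lem:thick}
If an open set $O$ contains a subsystem $Y$ of the orbit closure of $x$, then $R(x,O)$ is thick.
\end{lemma}

\begin{proof}
For each $L$, the open set $\bigcap_{i=1}^L T^{-i}O$ contains $Y$, so it contains $T^nx$ for some $n\in\N_0$. Then $n+1,\dots,n+L\in R(x,O)$.
\end{proof}

The shift $\sigma$ acts on $\{0,1\}^{\N_0}$ by $(\sigma z)(n)=z(n+1)$. We write $[0]$ and $[1]$ for the clopen sets on which $z(0)=0$ and $z(0)=1$, and we compare sequences coordinatewise. A sequence is uniformly recurrent exactly when each of its initial words occurs in it at a syndetic set of positions. The \emph{$\ell$-blocks} of $z$ are the words read from $z$ on the intervals $[m\ell,(m+1)\ell)$, $m\in\N_0$.

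\section{Copying blocks: a proof of Theorem~\ref{thm:C}}\label{sec:copy}

Throughout this section, $D$ satisfies \eqref{eq:fit}.

\begin{lemma}\label{lem:align}
For every finite $F\subseteq D$ and every $\ell\in\N$, the set $\Fit(F)\cap\ell\N_0$ is syndetic.
\end{lemma}

\begin{proof}
Note that $0\in\Fit(F)$. Choose a finite $E\subseteq\Fit(F)$ that occupies every residue class modulo $\ell$ occupied by $\Fit(F)$. Since $E+F\subseteq D$, the set $\Fit(E+F)$ is syndetic. For each $n$ in this set, $E+n\subseteq\Fit(F)$. Now $E+n$ occupies as many classes as $E$ does, so it occupies all the classes of $\Fit(F)$, including that of $0$. Hence $\Fit(F)$ contains a multiple of $\ell$ in $[n,n+\max E]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We define sequences $y_k\leq 1_D$ and lengths $\ell_k$, starting with $y_0=1_D$ and $\ell_0=d+1$. Given $y_k$ and $\ell_k$, let $w_k$ be the first $\ell_k$-block of $y_k$, and let $F_k\subseteq D$ be the set of positions of its $1$'s. Obtain $y_{k+1}$ from $y_k$ by
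\[
\text{writing $w_k$ on $[n,n+\ell_k)$ for every $n\in\Fit(F_k)\cap\ell_k\N_0$.}
\]
These intervals are disjoint and every $1$ written lands in $D$, so $y_{k+1}\leq 1_D$. By Lemma~\ref{lem:align}, we can choose a multiple $\ell_{k+1}>\ell_k$ of $\ell_k$ so large that
\begin{equation}\label{eq:blocks}
\text{every $\ell_{k+1}$-block of $y_{k+1}$ contains the word $w_k$.}
\end{equation}

The passage from $y_k$ to $y_{k+1}$ leaves the first $\ell_k$ symbols unchanged. Therefore the $y_k$ converge to a sequence $y\leq 1_D$ that begins with every $w_k$. In particular, $y(d)=1$.

Fix $k$. For $j>k$, the length $\ell_j$ is a multiple of $\ell_{k+1}$, so every $\ell_{k+1}$-block of $y_{j+1}$ is also an $\ell_{k+1}$-block of $y_j$: it was either left alone or copied from $w_j$. Thus \eqref{eq:blocks} passes to all later $y_j$, and hence to $y$. So each $w_k$ occurs syndetically in $y$. As $\ell_k\to\infty$, the sequence $y$ is uniformly recurrent.

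For the last assertion, the orbit closure $Y$ of $y$ is minimal by (M3). Its open subset $U=Y\cap[1]$ contains $\sigma^dy$, and $R(y,U)\subseteq D\cap\N$. If $0\in D$, take $d=0$, so that $y\in U$.
\end{proof}

\section{The characterizations: proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:char}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i)$\Rightarrow$(iii) Suppose that (iii) fails for some $B\supseteq A$, and put $D=\N_0\setminus B$. For finite $F\subseteq D$, the complement in $\N$ of $B\cup\big(B-(F\setminus\{0\})\big)$ is syndetic and is contained in $\Fit(F)$. Since $0\in D$, Theorem~\ref{thm:C} shows that $\N\setminus B$ is dynamically central syndetic. This set misses $A$, so (i) fails.

\smallskip
(i)$\Rightarrow$(ii) Let $S$ be syndetic, and let $Y$ be a minimal subsystem of the orbit closure of $1_S\in\{0,1\}^{\N_0}$. By (i), every point of $Y\cap[1]$ returns to $[1]$ at a time in $A$. By compactness, there is a finite $F\subseteq A$ with
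\[
Y\subseteq O:=[0]\cup\bigcup_{f\in F}\sigma^{-f}[1].
\]
By Lemma~\ref{lem:thick}, the set $R(1_S,O)=(\N\setminus S)\cup(S-F)$ is thick. Every syndetic $S'\subseteq S$ meets this set, and so meets $S-F$. Equivalently, $F\cap(S-S')\neq\emptyset$.

\smallskip
For the two converses, suppose that (i) fails. Then $A\cap R(x,U)=\emptyset$ for some minimal system $(X,T)$, some point $x$, and some open $U\ni x$.

\smallskip
(iii)$\Rightarrow$(i) Put $B=\N\setminus R(x,U)\supseteq A$. For finite $F\subseteq\N\setminus B$, the open set $W=\bigcap_{f\in F}T^{-f}U$ contains $x$, and $R(x,W)$ misses $B-F$. By (M2), the set $R(x,U\cap W)$ is syndetic. It misses $B\cup(B-F)$, so (iii) fails.

\smallskip
(ii)$\Rightarrow$(i) Choose an open $V\ni x$ with $\overline V\subseteq U$, and let $S=R(x,V)$, a syndetic set. For finite $F\subseteq A$, the open set $W'=X\setminus\bigcup_{f\in F}T^{-f}\overline V$ contains $x$, and $R(x,W')$ misses $S-F$. Hence $S'=R(x,V\cap W')$ is a syndetic subset of $S$ with $F\cap(S-S')=\emptyset$, so (ii) fails.
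\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i)$\Rightarrow$(iii) Suppose that (iii) fails for $B$, and put $D=\N\setminus B\neq\emptyset$. For finite $F\subseteq D$, the set $\N\setminus(B-F)$ is syndetic and is contained in $\Fit(F)$. By Theorem~\ref{thm:C}, the set $D$ is dynamically syndetic. It misses $A$, so (i) fails.

\smallskip
(i)$\Rightarrow$(ii) Let $\bigcup_{i=0}^N(S-i)$ be thick. Shift $1_S$ to the left endpoints of longer and longer intervals in this union, and take a limit point. This gives a point $z$ in the orbit closure of $1_S$ with no $N+1$ consecutive $0$'s. Let $Y$ be a minimal subsystem of the orbit closure of $z$. Its points have the same property, so $Y\cap[1]\neq\emptyset$. By (i), every point of $Y$ visits $[1]$ at a time in $A$. By compactness, $Y\subseteq O:=\bigcup_{f\in F}\sigma^{-f}[1]$ for some finite $F\subseteq A$. By Lemma~\ref{lem:thick}, the set $R(1_S,O)=S-F$ is thick.

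\smallskip
For the two converses, suppose that $A\cap R(x,U)=\emptyset$, where $(X,T)$ is minimal and $U$ is open and nonempty.

\smallskip
(iii)$\Rightarrow$(i) The set $B=\N\setminus R(x,U)$ satisfies $A\subseteq B\subsetneq\N$. For finite $F\subseteq\N\setminus B$, the set $W$ from the previous proof still contains $x$. The syndetic set $R(x,W)$ misses $B-F$, so (iii) fails.

\smallskip
(ii)$\Rightarrow$(i) Choose a nonempty open $V$ with $\overline V\subseteq U$. The set $S=R(x,V)$ is syndetic, hence piecewise syndetic. For finite $F\subseteq A$, the set $W'$ from the previous proof still contains $x$. The syndetic set $R(x,W')$ misses $S-F$, so (ii) fails.
\end{proof}

\section{Dynamically piecewise syndetic sets: a proof of Theorem~\ref{thm:D}}\label{sec:dps}

\begin{lemma}\label{lem:remove}
Let $P,Q\subseteq\N$, where $P$ is not piecewise syndetic. If $Q$ is dynamically (central) syndetic, then so is $Q\setminus P$.
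\end{lemma}

\begin{proof}
First, $S\setminus(P-f)$ is syndetic whenever $S\subseteq\N$ is syndetic and $f\in\N_0$. Indeed, let $S$ meet every interval $[n,n+N]$. If $S\setminus(P-f)$ missed arbitrarily long intervals, then $\bigcup_{i=0}^{N}(P-f-i)$ would be thick, and $P$ would be piecewise syndetic.

Now let $R(x,U)\subseteq Q$ as in the definition, and put $D=\{n\in\N_0\mid T^nx\in U\}\setminus P$. This set is nonempty by the first paragraph, and it contains $0$ if $x\in U$. For finite $F\subseteq D$,
\[
\Fit(F)\supseteq R\Big(x,\bigcap_{f\in F}T^{-f}U\Big)\setminus\bigcup_{f\in F}(P-f).
\]
The open set here contains $x$. So the right-hand side is syndetic, by (M2) and $|F|$ applications of the first paragraph. Theorem~\ref{thm:C} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $P=Q\cap A$ as in the definition of $\dPS$ or $\dcPS$. If $P$ were not piecewise syndetic, Lemma~\ref{lem:remove} would make $Q\setminus P$ a dynamically (central) syndetic set missing $A$. This is impossible, so both families lie in $\PS$.

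Conversely, let $P\in\PS$. Put $Q_0=\N$ and $Q_{i+1}=(Q_i\setminus P)-1$, so that $Q_i\setminus P=\N\setminus\bigcup_{j=0}^i(P-j)$. For large $i$, this set is not syndetic. Hence there is a least $i$ for which $Q_i\setminus P$ is not dynamically syndetic. For this $i$, the set $Q_i$ is dynamically syndetic, because $R(x,U)-1=R(Tx,U)$. The set $A=\N\setminus(Q_i\setminus P)$ is dynamically thick, since its complement contains no dynamically syndetic set. Therefore $P=(Q_i\cup P)\cap A\in\dPS$.
\end{proof}

\section{An open question}\label{sec:open}

The proof of Theorem~\ref{thm:C} depends on the nested finite-index subgroups $\ell_k\mathbb{Z}$, which have no counterpart in a general group.

\begin{question}
Can the theorem of Li and Yang \cite[Theorem~A]{LY} be proved for all countably infinite groups by a recursion that copies just one pattern at each stage?
\end{question}

\begin{thebibliography}{99}

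\bibitem{DSY} P.~Dong, S.~Shao, and X.~Ye. Product recurrent properties, disjointness and weak disjointness. \emph{Israel J. Math.}, 188:463--507, 2012.

\bibitem{F} H.~Furstenberg. \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}. Princeton University Press, 1981.

\bibitem{GTWZ} E.~Glasner, T.~Tsankov, B.~Weiss, and A.~Zucker. Bernoulli disjointness. \emph{Duke Math. J.}, 170:615--651, 2021.

\bibitem{GKLMRR} D.~Glasscock, A.~Koutsogiannis, A.~N. Le, J.~Moreira, F.~K. Richter, and D.~Robertson. A structure theorem for polynomial return-time sets in minimal systems. arXiv:2511.02080.

\bibitem{GL1} D.~Glasscock and A.~N. Le. Dynamically syndetic sets and the combinatorics of syndetic, idempotent filters. arXiv:2408.12785.

\bibitem{GL2} D.~Glasscock and A.~N. Le. On sets of pointwise recurrence and dynamically thick sets. arXiv:2602.11426.

\bibitem{Go} W.~H. Gottschalk. Powers of homeomorphisms with almost periodic properties. \emph{Bull. Amer. Math. Soc.}, 50:222--227, 1944.

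\bibitem{HKM} B.~Host, B.~Kra, and A.~Maass. Variations on topological recurrence. \emph{Monatsh. Math.}, 179:57--89, 2016.

\bibitem{HY} W.~Huang and X.~Ye. Dynamical systems disjoint from any minimal system. \emph{Trans. Amer. Math. Soc.}, 357:669--694, 2005.

\bibitem{JK} K.~Jacobs and M.~Keane. 0-1-sequences of Toeplitz type. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 13:123--131, 1969.

\bibitem{KRS} M.~Kennedy, S.~Raum, and G.~Salomon. Amenability, proximality and higher order syndeticity. \emph{Forum Math. Sigma}, 10, 2022. arXiv:2012.07276.

\bibitem{LY} J.~Li and Y.~Yang. Return time sets of minimal points for countable group actions. arXiv:2610.30554.

\end{thebibliography}

\end{document}
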